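\documentclass[twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle_I}

\begin{document}
\title{Optimal length of the shared secret in quantum key distribution without public announcement of bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an additive constant, how many secret bits are needed to choose the bases in quantum key distribution without public announcement of bases [W.Y. Hwang {\it et al.}, quant-ph/0201053]. First, we replace the repeated random basis sequence by a repeated code word. Then we show that a seed of $\log(1/\varepsilon)+\log(1/\delta)+O(1)$ bits gives $\varepsilon$-security against coherent attacks within $\delta$ of the Shor-Preskill rate, however long the key is. An explicit attack shows that no choice of code does better. A transmittance $\eta$ costs at most $\log\ln(4/\eta)$ further bits, whereas the original sequence needs $\Theta(\log(1/\varepsilon)/(\eta\delta))$ bits. The apparatus of one party may be uncharacterized and may know the whole seed. We discuss imperfect sources, and we prove that the seed can be reused until the first abort.
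\end{abstract}
\maketitle

\section{introduction}

A measurement in the wrong basis disturbs a quantum system. Quantum key distribution (QKD) uses this to detect an eavesdropper, so its guarantees rest on her ignorance of the bases. It is natural to ask how much ignorance is needed.

In the Bennett-Brassard (BB84) scheme \cite{bb84}, each party draws a fresh basis for every qubit, and half of the data are dropped after a public comparison. Shor and Preskill \cite{sp}, building on Lo and Chau \cite{lc}, proved that the rest yields key at the rate $1-2h(Q)$, where $Q$ is the error rate and $h$ the binary entropy. The waste can be reduced by biasing the bases \cite{lca}. The QKD without public announcement of bases (PAB) \cite{hkh} removes it: Alice and Bob share a secret random basis sequence and repeat it. Hwang, Wang, Matsumoto, Kim, and Lee \cite{hwang} argued that this scheme resists coherent attacks if the sequence is long enough. They assumed ideal devices and no loss, and they did not quantify the length.

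One way to shorten the shared secret is a pseudorandom generator \cite{yuen}. This has been analyzed against intercept-resend attacks \cite{trush} and under a computational assumption \cite{kon}. Another way is to take the bases from an error correcting code \cite{dfss,fs}. Fehr and Salvail \cite{fs} obtained unconditionally secure encryption with key recycling in this way, with a basis key longer than the message. Their analysis uses the overlap method of Tomamichel, Fehr, Kaniewski, and Wehner \cite{tfkw}, which also allows an untrusted detector. However, that method compares two basis strings only where they differ, and two typical words of a large code differ in at most about half of the positions.

Beigi and Tomamichel \cite{bt} recently overcame this obstacle for uniformly random, announced bases. They obtained the rate $1-2h(Q)$ when Bob makes an arbitrary joint measurement. Their protocol uses one random basis bit per qubit, and their proof uses a polynomial approximation on the full Boolean cube. One could apply it to a repeated uniform sequence, but we will see that such a sequence is far from the shortest secret.

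The aim of this paper is to find the shortest one. We show that a seed of
\begin{equation}\label{main}
k=\log\frac1\varepsilon+\log\frac1\delta+O(1)
\end{equation}
bits is necessary and sufficient for the scheme to be $\varepsilon$-secure at the rate $1-2h(Q)-\delta$, at fixed $Q$ and transmittance. Sufficiency holds with one uncharacterized device, as in Ref.~\cite{bt}. Necessity holds even with ideal devices and for every rule that turns seeds into bases.

We give two protocols, an entanglement-based one and the prepare-and-measure one to which it reduces. We then show that a single classical quantity attached to the code bounds the security error from above and from below, and we evaluate this quantity. Finally we discuss imperfect sources, the limits of the result, and the reuse of the seed.

\subsection{Notation}

The symbol $\log$ has base 2, $\|\cdot\|$ is the operator or vector norm, and $\E$ is an average. Hilbert spaces are finite dimensional. The distance between states is half the trace norm of their difference. The tolerated error rate satisfies $0<Q\le1/9$, which includes all $Q>0$ up to the Shor-Preskill threshold.

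There are $N=mr$ positions, arranged in $r$ rounds of length $m$. The $j$-th positions of all rounds form the $j$-th {\it column}. A {\it generator} is a public map $b:\{0,1\}^k\to\{0,1\}^m$. For a seed $s$ and a position $i$ in column $j$, let $\chi^s_i=(-1)^{b_j(s)}$. The basis at $i$ is that of $\sigma_z$ if $\chi^s_i=1$ and that of $\sigma_x$ otherwise. We write $|x^s\rangle$ for the string $x$ encoded in these bases. The sequence of Refs.~\cite{hkh,hwang} is the identity generator, with $k=m$. For $r=1$ the bases are an arbitrary function of the seed.

Because of loss, only a set $I$ of $n=\eta N$ positions is kept. We write $\av{v}=n^{-1}\sum_{i\in I}v_i$, and vectors are multiplied entry by entry. The quantity that decides security is
\begin{equation}\label{mu}
\mu(\gamma)=\max_{|I|=n}\ \max_{v\in[-1,1]^I}
\Pr_s\big[\av{v\chi^s-v^2/2}\ge\gamma\big],
\end{equation}
where $\gamma>0$ and $s$ is uniform. One may view $v$ as a bet on the bases that carries a quadratic cost. Then $\mu(\gamma)$ is the largest fraction of seeds on which a single bet gains $\gamma$ per position.

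\section{the QKD without PAB with a coded basis sequence}

Fix a parameter $\lambda>0$ and a key length $\ell\ge1$. Put $c=\lceil nh(Q)+\lambda\rceil$ and $t=c+\ell$. Let $f$ be a uniformly random binary $t\times n$ Toeplitz matrix. We use only the standard fact that $f(x)\oplus f(x')$ is uniform for $x\ne x'$. The first $c$ bits of $f(x)$ are the {\it tag} of $x$, and the other $\ell$ bits are its {\it key}. The classical channel is assumed to be authenticated.

{\it Protocol A: Entanglement-based scheme.}\\
(1) Alice and Bob hold a secret uniform $k$-bit seed $s$.
(2) Alice obtains qubits and Bob's device obtains some quantum system. A set $I$ of $n$ positions that were not lost is announced. If there are too few, they abort.
(3) Bob gives $s$ to his device, which returns $y\in\{0,1\}^I$. Alice measures her qubits in $I$ in the bases $\chi^s$ and obtains $x$.
(4) Alice draws $f$ and announces it together with the tag of $x$.
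(5) Bob looks for the first string $\hat x$ that has this tag and lies within Hamming distance $Qn$ of $y$. He announces whether there is one. If there is none, they abort.
(6) They output the keys of $x$ and $\hat x$, respectively. $\Box$

No check bits are spent. If $n$ signals arrive with independent errors at a fixed rate below $Q$, the protocol is accepted with probability tending to one.

Alice's measurement is ideal. Apart from that, we make one assumption. Let $\rho^s$ be the joint state of $I$, Alice's kept qubits $A$, and Eve's system $E$, for the seed $s$, after $y$ has been produced and before Alice measures. We require
\begin{equation}\label{dom}
\rho^s\le\rho\quad\text{for all }s,
\end{equation}
where $\rho$ is a density operator independent of $s$. For normalized $\rho^s$ this says that the state does not depend on the seed. We allow subnormalized $\rho^s$ in order to treat reuse later. Bob's device may measure all its signals jointly, in any way that depends on $s$.

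The final state consists of the two keys, the public messages, $E$, and the seed. The protocol is {\it $\varepsilon$-secure} if this state always changes by a distance of at most $\varepsilon$ when, in the case of acceptance, both keys are overwritten with one fresh uniform string. This is the usual composable criterion, with the seed handed to Eve at the end.

Now let Alice's qubits be halves of pairs $(|00\rangle+|11\rangle)/\sqrt2$ whose other halves she sends to Bob. Her measurement commutes with everything done to those halves, so she may perform it first \cite{bbm}. This gives the following protocol.

{\it Protocol B: Coded QKD without PAB.}\\
(1) Alice and Bob hold a secret uniform $k$-bit seed $s$.
(2) Alice sends $N$ fresh random bits, encoded in the bases $\chi^s$.
(3) Bob announces the set $I$ of the first $n$ positions at which a signal arrived, or aborts if there are too few. His device, given $s$, returns $y$. Alice's bits in $I$ form $x$.
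(4) They carry out steps (4)--(6) of Protocol A. $\Box$

Here Eq.~(\ref{dom}) holds if Bob's device leaks nothing from his laboratory and the measurement that decides $I$ does not depend on $s$. Eve may choose the losses as she likes. An untrusted detector must therefore report arrivals before it is given $s$, or else return a bit for every position, in which case $\eta=1$.

\section{the security of the coded QKD without PAB}

By the reduction above, a security proof for Protocol A covers Protocol B. We give this proof first, then a matching attack, and then the resulting seed length.

\subsection{Security for every generator}

{\it Theorem 1.} Let $\gamma>0$ and suppose that
\begin{equation}\label{len}
t\le n[1-h(Q)-9\gamma]-8m\log(r+1)-8\lambda .
\end{equation}
Then Protocol A is $\varepsilon$-secure with
\begin{equation}\label{eps}
\varepsilon=12\,\mu(\gamma)+6\cdot2^{-\lambda}.
\end{equation}

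With ideal devices, a Bell measurement turns the attack into a classical error pattern that is independent of the bases \cite{lc,sp,hwang}. No such measurement is available here. Instead we assign, separately for each seed, classical labels that record column by column how much Eve knows and how many errors Bob makes. Labels that are good for Eve under two different seeds turn out to be almost orthogonal, with a few exceptions that are counted by $\mu$.

We need five lemmas. The first turns a test of the key into a list of guesses for $x$. It lets the error in Eq.~(\ref{eps}) be of order $\mu$ rather than $\sqrt\mu$. That this square root can be avoided in privacy amplification is known \cite{rt}, and list operators are also used in Ref.~\cite{bt}.

{\it Lemma 1.} Let $T_{f,z}$, $z\in\{0,1\}^t$, be Hermitian operators with $\|T_{f,z}\|\le1$ and $\sum_zT_{f,z}=0$. Then $G_x=\E_fT_{f,f(x)}$ satisfies $\|G_x\|\le1$ and $\sum_xG_x^2\le2^t$.

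{\it Proof.} The first claim is clear. Let $\kappa_x(f,z)=\delta_{f(x),z}-2^{-t}$. For the inner product given by $\E_f\sum_z$, the product of $\kappa_x$ and $\kappa_{x'}$ is $\Pr[f(x)=f(x')]-2^{-t}$. So these functions are orthogonal and have norm below one. For any vector $\xi$ we have $G_x\xi=\E_f\sum_z\kappa_x(f,z)T_{f,z}\xi$. Bessel's inequality gives
\[
\sum_x\|G_x\xi\|^2\le\E_f\sum_z\|T_{f,z}\xi\|^2\le2^t\|\xi\|^2 .\quad\Box
\]

From now on $I$ is fixed. Column $j$ contains $n_j\le r$ kept positions, and $x_j$ is the part of $x$ in it. We delete empty columns, which only decreases $m$. A {\it label} is a vector $\alpha$ with $\alpha_j\in\{0,\dots,n_j\}$, and $|\alpha|=\sum_j\alpha_j$. There are at most $M=(r+1)^m$ labels.

The next lemma distributes Eve's uncertainty over the columns. It is an operator version, independent of any state, of the entropy splitting of K\"onig and Renner \cite{kr}.

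{\it Lemma 2.} Let $G_x$ be Hermitian operators on $E$ with $\sum_xG_x^2\le2^t$. For each $x$ there is a projective measurement $\{\Pi_\alpha(x)\}_\alpha$ on $E$ such that
\begin{equation}\label{split1}
\|G_x\Pi_\alpha(x)\|^2\le2^{t+m-|\alpha|},
\end{equation}
and, for every set $J$ of columns and every value of $x$ outside $J$,
\begin{equation}\label{split2}
\sum_{x_J}\Pi_\alpha(x)\le\prod_{j\in J}2^{\alpha_j}.
\end{equation}

{\it Proof.} Let $F_j=\sum_{x_{j+1},\dots,x_m}G_x^2$ and $\beta_j=2^{t+j-\alpha_1-\dots-\alpha_j}$. We construct projectors $\Pi^{(j)}$, depending on $x_1,\dots,x_j$ and $\alpha_1,\dots,\alpha_j$, with
\begin{equation}\label{ind}
\Pi^{(j)}F_j\Pi^{(j)}\le\beta_j\Pi^{(j)} .
\end{equation}
Start from $\Pi^{(0)}=1$. Given $\Pi^{(j-1)}$, consider on its range the positive operators
\[
K(x_j)=\Pi^{(j-1)}F_j\Pi^{(j-1)}/\beta_{j-1}.
\]
They satisfy $\sum_{x_j}K(x_j)\le\Pi^{(j-1)}$. Let $\Pi^{(j)}$ be the spectral projector of $K(x_j)$ for the interval $[2^{-\alpha_j},2^{1-\alpha_j})$ if $\alpha_j<n_j$, and for $[0,2^{1-n_j})$ if $\alpha_j=n_j$. As $\alpha_j$ varies, these projectors sum to $\Pi^{(j-1)}$. The upper ends of the intervals give Eq.~(\ref{ind}). Moreover,
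\begin{equation}\label{nest}
\Pi^{(j)}\le\Pi^{(j-1)},\qquad
\sum_{x_j}\Pi^{(j)}\le2^{\alpha_j}\Pi^{(j-1)} .
\end{equation}
For $\alpha_j<n_j$ the second inequality follows from $\Pi^{(j)}\le2^{\alpha_j}K(x_j)$. For $\alpha_j=n_j$ it follows by counting the terms.

Set $\Pi_\alpha(x)=\Pi^{(m)}$. Equation (\ref{ind}) for $j=m$ is Eq.~(\ref{split1}). To get Eq.~(\ref{split2}), apply Eq.~(\ref{nest}) for $j=m,\dots,1$, using the second inequality if $j\in J$ and the first otherwise. $\Box$

Suppose that such a measurement is given for every seed, and write
\[
\Pi_{s,\alpha}=\sum_x|x^s\rangle\langle x^s|\otimes\Pi_{s,\alpha}(x).
\]
Suppose also that $y$ comes from a projective measurement $\{B^s_y\}$ on a system $B$, possibly with an additional null outcome. For a label $w$, let $P_{s,w}$ be the sum of $|x^s\rangle\langle x^s|\otimes B^s_y$ over the pairs $x,y$ that differ in exactly $w_j$ places of column $j$, for every $j$. For one and the same seed, all these projectors commute. To the labels $\alpha$ and $w$ we attach the vectors
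\begin{equation}\label{uu}
u_i=1-\frac{\alpha_j}{n_j}-h(Q),\quad
u'_i=h\Big(\frac{w_j}{n_j}\Big)-h(Q),
\end{equation}
where $j$ is the column of $i$. Their entries lie in $[-1,1]$. The following is a columnwise form of the overlap estimate of Ref.~\cite{tfkw}.

{\it Lemma 3.} Let $d=(1-\chi^s\chi^{s'})/2$ indicate where the bases of $s$ and $s'$ differ, and let $a_+=\max(a,0)$. Then
\[
\|\Pi_{s,\alpha}P_{s',w}\|^2\le2^{-n\av{d\,(u-u')_+}} .
\]

{\it Proof.} Let $J$ be the set of columns with $d=1$ and $u>u'$. Let $S_y$ be the set of strings on $J$ that differ from $y$ in $w_j$ places of each column $j\in J$. Then $|S_y|\le\prod_{j\in J}2^{n_jh(w_j/n_j)}$, and
\[
P_{s',w}\le P'=\sum_y\sum_{z\in S_y}|z^{s'}\rangle\langle z^{s'}|\otimes B_y^{s'},
\]
where $P'$ acts trivially on the qubits outside $J$. Both $P'$ and $\Pi=\Pi_{s,\alpha}$ are block diagonal in Bob's outcome and in the values of $x$ outside $J$, taken in the bases of $s$. In one block,
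\[
\|\Pi P'\Pi\|\le\sum_{z\in S_y}\big\|\langle z^{s'}|\Pi|z^{s'}\rangle\big\| .
\]
The two bases are conjugate on $J$, so each operator on the right equals $\sum_{x_J}\Pi_{s,\alpha}(x)\prod_{j\in J}2^{-n_j}$. Equation (\ref{split2}) and the bound on $|S_y|$ finish the proof. $\Box$

The next lemma is the origin of the quadratic cost in Eq.~(\ref{mu}).

{\it Lemma 4.} For $p\in[0,1]$, the number $a=h(p)-h(Q)$ satisfies $a+a^2/3\le h'(Q)(p-Q)$.

{\it Proof.} With $D$ the binary relative entropy,
\begin{equation}\label{taylor}
h(p)-h(Q)=h'(Q)(p-Q)-D(p\|Q).
\end{equation}
So we must show $a^2\le3D(p\|Q)$. Put $p=\sin^2\theta$ and $Q=\sin^2\theta_0$, with angles in $[0,\pi/2]$. Jensen's inequality gives
\[
D(p\|Q)\ge-2\log\cos(\theta-\theta_0)\ge(\theta-\theta_0)^2/\ln2 .
\]
With $z=\ln\cot\theta$ we have $dh/d\theta=2z/(\ln2\,\cosh z)$. Since $\cosh z\ge1+z^2/2\ge\sqrt2|z|$, we get $a^2\le2(\theta-\theta_0)^2/(\ln2)^2$. Finally, $2/\ln2<3$. $\Box$

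The last lemma bounds an average of projectors that are almost orthogonal once small parts are removed. Those parts may depend on the pair, so that every overlap $\|R_sR_{s'}\|$ may still equal one.

{\it Lemma 5.} Let $R_s$ and $C_{ss'}\le R_s$ be projectors such that $\E_{s'}C_{ss'}\le\nu R_s$ for all $s$, and
\[
\|(R_s-C_{ss'})(R_{s'}-C_{s's})\|\le\tau\quad\text{for all }s,s'.
\]
Then $\|\E_sR_s\|\le6\nu+2\tau$.

{\it Proof.} Let $\Lambda=\|\E_sR_s\|$, which we may assume positive. If each vector $\phi_s$ lies in the range of $R_s$, then
\begin{equation}\label{frame}
\|\E_s\phi_s\|^2\le\Lambda\,\E_s\|\phi_s\|^2 .
\end{equation}
This follows from $\langle\zeta|\E_s\phi_s\rangle=\E_s\langle R_s\zeta|\phi_s\rangle$ and the Cauchy-Schwarz inequality.

Let $\xi$ be a unit eigenvector of $\E_sR_s$ for $\Lambda$. Then $\E_s\|R_s\xi\|^2=\Lambda$ and $\E_{s,s'}\|C_{ss'}\xi\|^2\le\nu\Lambda$. Take the expectation in $\xi$ of the identity
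\begin{align*}
R_sR_{s'}={}&(R_s-C_{ss'})(R_{s'}-C_{s's})-C_{ss'}C_{s's}\\
&+C_{ss'}R_{s'}+R_sC_{s's},
\end{align*}
and average over independent $s,s'$. The left side gives $\Lambda^2$. In modulus, the first term on the right gives at most $\tau\Lambda$ and the second at most $\nu\Lambda$. For the third, Eq.~(\ref{frame}) yields
\[
\big|\E_{s'}\langle\E_sC_{ss'}\xi|R_{s'}\xi\rangle\big|
\le(\Lambda\cdot\nu\Lambda)^{1/2}\Lambda^{1/2}.
\]
The fourth is the complex conjugate of the third. Hence
$\Lambda\le\tau+\nu+2\sqrt{\nu\Lambda}\le\tau+3\nu+\Lambda/2$. $\Box$

{\it Proof of Theorem 1.} We may take $I$ to be classical in $\rho$, fix its value, and average at the end. Let $|\Psi\rangle$ on $ABE$ purify $\rho$. Write $\rho^s=\sum_y\rho^{s,y}$ according to the output of Bob's device. By Eq.~(\ref{dom}), the operators $(\rho^{-1/2}\rho^{s,y}\rho^{-1/2})^T$ on $B$, completed by a null outcome, form a measurement that prepares the states $\rho^{s,y}$ from $|\Psi\rangle$. After adding one ancilla to $B$, we may take these measurements to be projective for all $s$. Let
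\[
P_s=\sum_{|w|\le Qn}P_{s,w}.
\]

At most $2^{nh(Q)}$ strings lie within distance $Qn$ of $y$. So, except with probability $2^{-\lambda}$, none of them other than $x$ has the announced tag. We therefore pass to a modified protocol, in which Bob accepts exactly when $x$ is within distance $Qn$ of $y$, and then outputs Alice's key. This moves each of the two states being compared by at most $2^{-\lambda}$. It remains to bound their distance in the modified protocol by $12\mu(\gamma)+4\cdot2^{-\lambda}$.

The two states agree in the case of an abort. In the case of acceptance, an optimal test is given by operators between $0$ and $1$ on $E$, indexed by $s$, $f$, and the pair $z$ of tag and key. Subtract from each its average over the key, and call the result $T_{s,f,z}$. For each $s$, Lemma 1 gives operators $G_{s,x}$, and Lemma 2 then gives projectors $\Pi_{s,\alpha}$. With $G_s=\sum_x|x^s\rangle\langle x^s|\otimes G_{s,x}$, the distance is
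\begin{equation}\label{adv}
\E_s\langle\Psi|P_sG_sP_s|\Psi\rangle .
\end{equation}

Define $\Delta$ by $n\Delta=9\gamma n+6\log M+6\lambda$. Let $\Gamma_s$ be the sum of the $\Pi_{s,\alpha}$ with $\av{u}\ge\Delta$. Every other label has $|\alpha|>n[1-h(Q)-\Delta]$. For such a label, Eqs.~(\ref{len}) and (\ref{split1}) and $2^m\le M$ give $\|G_s\Pi_{s,\alpha}\|^2\le2^{-2\lambda}/M$. Summing over these labels, we get $\|G_s(1-\Gamma_s)\|\le2^{-\lambda}$. Now
\[
G_s=\Gamma_sG_s\Gamma_s+\Gamma_sG_s(1-\Gamma_s)+(1-\Gamma_s)G_s
\]
and $\|G_s\|\le1$. So the distance (\ref{adv}) is at most
\begin{equation}\label{adv2}
\|\E_sR_s\|+2\cdot2^{-\lambda},\qquad R_s=\Gamma_sP_s .
\end{equation}

We next turn the labels into bets. Let $g(a)=(6a+a^2)/27$. On $[-1,1]$ this function is increasing with slope at most $8/27$, and $g(a)^2/2\le a^2/27$. To a label $\alpha$ in $\Gamma_s$ we attach the bet $v=g(u)$. To a label $w$ with $|w|\le Qn$ we attach the bet $v'=-g(u')$. Then
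\begin{align}
\av{v-v^2/2}&\ge\tfrac29\av{u}\ge\tfrac29\Delta,\label{b1}\\
\av{v'-v'^2/2}&\ge-\tfrac29\av{u'+u'^2/3}\ge0 .\label{b2}
\end{align}
The last step uses Lemma 4 and $h'(Q)>0$.

Call a label {\it exceptional} for the pair $s,s'$ if its bet $v$ satisfies $\av{v\chi^s\chi^{s'}-v^2/2}\ge\gamma$. This condition is symmetric in $s$ and $s'$. For a fixed label and fixed $s$, it holds for at most a fraction $\mu(\gamma)$ of the seeds $s'$, because $v\chi^s$ is allowed in Eq.~(\ref{mu}). Let $\Gamma_{ss'}$ and $P_{ss'}$ be $\Gamma_s$ and $P_s$ with the exceptional labels left out, and put
\[
C_{ss'}=R_s-\Gamma_{ss'}P_{ss'} .
\]
This is a projector below $R_s$. It is at most $(\Gamma_s-\Gamma_{ss'})P_s+\Gamma_s(P_s-P_{ss'})$, so $\E_{s'}C_{ss'}\le2\mu(\gamma)R_s$.

Let $\alpha$ occur in $\Gamma_{ss'}$ and $w$ in $P_{s's}$. We have
\[
2\av{dv}=\av{v-v^2/2}-\av{v\chi^s\chi^{s'}-v^2/2},
\]
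and likewise for $v'$. Neither label is exceptional, so Eqs.~(\ref{b1}) and (\ref{b2}) give $\av{d(v+v')}\ge\Delta/9-\gamma$. Also, $v+v'=g(u)-g(u')\le\frac8{27}(u-u')_+$. Therefore
\[
n\av{d\,(u-u')_+}\ge\tfrac38n(\Delta-9\gamma)\ge2\log M+2\lambda .
\]
There are at most $M^2$ such pairs of labels, and Lemma 3 gives
\[
\|\Gamma_{ss'}P_{s's}\|^2\le\sum_{\alpha,w}\|\Pi_{s,\alpha}P_{s',w}\|^2\le2^{-2\lambda}.
\]
Since $(R_s-C_{ss'})(R_{s'}-C_{s's})=P_{ss'}\Gamma_{ss'}P_{s's}\Gamma_{s's}$, Lemma 5 applies with $\nu=2\mu(\gamma)$ and $\tau=2^{-\lambda}$. Thus $\|\E_sR_s\|\le12\mu(\gamma)+2\cdot2^{-\lambda}$. With Eq.~(\ref{adv2}), this completes the proof. $\Box$

\subsection{A matching attack}

The same quantity $\mu$ bounds the error from below.

{\it Theorem 2.} For each $Q$ and $\delta>0$ there is an $n_0$ with the following property. If $n\ge n_0$ and $\ell\ge n[1-2h(Q)-\delta]$, then for every generator, Protocol B with ideal devices can be $\varepsilon$-secure only if
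\[
\varepsilon\ge\tfrac14\,\mu(2\delta/Q).
\]

{\it Proof.} Let $I$ and $v$ attain the maximum in Eq.~(\ref{mu}) for $\gamma=2\delta/Q$. Call a seed winning if $\av{v\chi^s-v^2/2}\ge\gamma$. Eve blocks the positions outside $I$. At $i\in I$ she applies $\sigma_z$ with probability $Q(1+v_i/2)$ and, independently, $\sigma_x$ with probability $Q(1-v_i/2)$. She does this coherently, with two control qubits that she keeps.

Fix a winning seed. Below, $o(1)$ tends to zero with $n$ at a speed that depends only on $Q$ and $\delta$. The bit at $i$ is flipped with probability $Q(1-v_i\chi^s_i/2)$. The mean of these probabilities is at most $Q-\delta$, so Bob accepts with probability $1-o(1)$. The phase is flipped with probability $q_i=Q(1+v_i\chi^s_i/2)$. We use Eq.~(\ref{taylor}) with
\[
D(q_i\|Q)\le\frac{(q_i-Q)^2}{Q(1-Q)\ln2}
\]
and $h'(Q)\ge3>1/[(1-Q)\ln2]$. This gives
\[
\av{h(q)}-h(Q)\ge\tfrac12Qh'(Q)\av{v\chi^s-v^2/2}\ge3\delta .
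\]

Once she has $s$, Eve measures the controls of the bit flips. After she removes signs that depend only on these results, the other controls are in the state
\[
|e_x\rangle=\sum_a(-1)^{x\cdot a}\sqrt{q(a)}\,|a\rangle,
\]
where $q(a)$ is the probability of the phase flip pattern $a$. Let $|\tilde e_x\rangle$ be the part of this sum with $q(a)\le2^{-n[h(Q)+2\delta]}$. All $q_i$ lie in $[Q/2,3Q/2]$, so Chebyshev's inequality gives $\|e_x-\tilde e_x\|=o(1)$. Summing over $x$ removes the off-diagonal terms, and hence
\[
\sum_x|\tilde e_x\rangle\langle\tilde e_x|\le2^{n[1-h(Q)-2\delta]}\le2^{t-\delta n}.
\]

Given $f$ and the pair $z$ of tag and Alice's key, consider the projector $V$ onto the eigenvalues at least $2^{-\delta n/2}$ of
\[
\sum_{x':f(x')=z}|\tilde e_{x'}\rangle\langle\tilde e_{x'}| .
\]
If $z=f(x)$, this sum contains $|\tilde e_x\rangle\langle\tilde e_x|$. Then $\|(1-V)\tilde e_x\|^2\le2^{-\delta n/2}$, and $|e_x\rangle$ passes $V$ with probability $1-o(1)$. If $z$ differs from $f(x)$ by a fixed nonzero string, the sum omits $x$ and contains each other $x'$ with probability $2^{-t}$. Its average over $f$ is then at most $2^{-\delta n}$, so $|e_x\rangle$ passes with probability at most $2^{-\delta n/2}$. An overwritten key equals the true key with probability $2^{-\ell}\le1/2$.

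The test ``the seed is winning, Bob accepts, and $V$ is passed'' therefore distinguishes the two states with advantage at least $\mu(\gamma)[1/2-o(1)]$. $\Box$

\subsection{The length of the seed}

Theorems 1 and 2 leave a classical problem, a variant of list decoding. Parts (a) to (c) below adapt the familiar lower bound on list sizes \cite{gv}, random coding, and the Johnson bound.

{\it Theorem 3.} Let $0<\gamma\le1/2$. In (b) and (d), let $\eta m$ be an integer.\\
(a) If $\gamma\le1/16$, every generator has
\[
\mu(\gamma)\ge\min\{1/8,\ 2^{-k}/(256\gamma)\}.
\]
(b) If $\gamma\eta m\ge3k$, some generator has
\[
\mu(\gamma)\le2^{-k}(4/\gamma)\ln(4/\eta).
\]
(c) An explicit linear generator with $m\le[2k/(\gamma\eta)]^2$ has $\mu(\gamma)\le2^{-k}/(\gamma\eta)$.\\
(d) The identity generator has
\[
2^{-\lceil2\gamma\eta m\rceil}\le\mu(\gamma)\le e^{-\gamma\eta m}.
\]

{\it Proof.} (a) Fix $I$ and any $L=\min\{2^k,\lfloor1/(16\gamma)\rfloor\}$ seeds. Let $W$ be the sum of their vectors $\chi^s$ with independent random signs, and let $v=W/(8L)$. For each of these seeds, $\av{W\chi^s}$ is its own sign plus an independent symmetric variable. It is thus at least $1$ with probability at least $1/4$. Since $\E\av{W^2}=L$, we have $\av{W^2}\le8L$ with probability at least $7/8$. When both events occur, $\av{v\chi^s-v^2/2}\ge1/(16L)\ge\gamma$. So some choice of signs wins on at least $L/8$ seeds.

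For (b) and (c), suppose that one bet wins on $L$ distinct seeds, and let $\bar\chi$ be the mean of their vectors $\chi^s$. Then
\begin{equation}\label{bias}
2\gamma\le2\av{v\bar\chi-v^2/2}\le\av{\bar\chi^2}.
\end{equation}

(b) Choose all bits $b_j(s)$ independently and uniformly. Equation (\ref{bias}) implies that some $\eta m$ columns have $\sum_j\bar\chi_j^2\ge2\gamma\eta m$. We have $\E e^{a\bar\chi_j}\le e^{a^2/(2L)}$ for all $a$. Averaging over a centered Gaussian $a$ of variance $L/2$ gives $\E e^{L\bar\chi_j^2/4}\le\sqrt2$. By Markov's inequality and a union bound, such seeds and columns exist with probability at most
\[
2^{kL}\,(e\sqrt2/\eta)^{\eta m}\,e^{-L\gamma\eta m/2}.
\]
The first factor is at most $e^{L\gamma\eta m/4}$. The second is smaller than $e^{L\gamma\eta m/4}$ when $L$ is the least integer above $(4/\gamma)\ln(4/\eta)$. So for some generator no bet wins on that many seeds.

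(c) We use a standard small-bias construction \cite{aghp}. Take a field of characteristic 2 and size $q$, with $k/(\gamma\eta)\le q<2k/(\gamma\eta)$. Let $p_s$ be the polynomial whose $k$ coefficients are the bits of $s$. Index the columns by pairs $(a,a')$ of field elements, and let $b_{(a,a')}(s)$ be the trace of $a'p_s(a)$ to $\{0,1\}$. For $s\ne s'$, the mean of $\chi^s\chi^{s'}$ over all positions is the fraction of $a$ with $p_s(a)=p_{s'}(a)$, which is below $\gamma\eta$. Hence $\av{\bar\chi^2}\le(1/L+\gamma\eta)/\eta$, and Eq.~(\ref{bias}) gives $L\le1/(\gamma\eta)$.

(d) For the lower bound, let $I$ consist of whole columns, and bet $1$ on $\lceil2\gamma\eta m\rceil$ of them and $0$ elsewhere. For the upper bound we may take $v$ constant on columns, since averaging it within a column does not lower the gain. As $n_j\le r$,
\[
\E_s\exp\sum_j\frac{n_j}{r}\big(v_j\chi^s_j-v_j^2/2\big)\le1 .
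\]
The exponent is $\eta m\av{v\chi^s-v^2/2}$, and Markov's inequality applies. $\Box$

We can now state Eq.~(\ref{main}) precisely.

{\it Corollary.} Let $\eta\in(0,1]$ be rational, $0<\varepsilon<1/32$, and $0<\delta<1-2h(Q)$. Let $k^*$ be the least seed length for which Protocol B can be $\varepsilon$-secure with $\ell\ge n[1-2h(Q)-\delta]$ for arbitrarily large $n$. Then
\begin{align}
k^*&\le\log\frac1{\varepsilon\delta}+\log\ln\frac4\eta+11,\label{up}\\
k^*&\ge\log\frac1{\varepsilon\delta}-\log\frac1Q-11\quad\text{if }\delta\le\frac Q{32}.\label{low}
\end{align}
For the identity generator, any $m\ge10\ln(24/\varepsilon)/(\eta\delta)$ with integer $\eta m$ suffices. If $\delta\le Q/4$, such a generator needs
\begin{equation}\label{old}
m\ge\frac{Q\,[\log(1/\varepsilon)-3]}{4\eta\delta}.
\end{equation}

{\it Proof.} For sufficiency take $\gamma=\delta/10$ and $\lambda=\log(12/\varepsilon)$. By Theorem 1 we need $\mu(\gamma)\le\varepsilon/24$. Theorem 3(b) provides this when $2^k\ge960\ln(4/\eta)/(\varepsilon\delta)$, and Theorem 3(d) provides it for the stated $m$. Equation (\ref{len}) allows
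\[
\ell\ge n[1-2h(Q)-0.9\delta]-8m\log(r+1)-9\lambda-2 .
\]
With $m$ fixed and $n=\eta mr$, this is enough for all large $r$. For necessity, combine Theorem 2 with Theorem 3(a) and 3(d). $\Box$

\section{discussion and conclusion}

We begin with imperfect sources. Hwang {\it et al.} \cite{hwang} proposed to prepare the signals by measuring halves of imperfect entangled pairs, so that the emitted state does not depend on the bases. They left the security of this arrangement open. It follows from Theorem 1 if the receiver makes ideal qubit measurements with basis-independent loss. The receiver then plays the part of Alice in Protocol A. The source is the uncharacterized device, its record is $y$, and Eq.~(\ref{dom}) holds. This extends the result of Koashi and Preskill for BB84 \cite{kp} to a short seed and to sources that correlate all their signals. If a flaw weakens Eq.~(\ref{dom}) to $\rho^s\le2^a\rho$, then by linearity the error grows by at most a factor $2^a$, which is offset by increasing $k$ and $\lambda$ by $a$. Attenuated lasers are not covered, because their multiphoton pulses reveal a short seed \cite{trush}.

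Next we compare the result with earlier schemes. Take $Q=0.05$, $\varepsilon=10^{-10}$, and $\delta=\eta=10^{-2}$. For long blocks, Eq.~(\ref{up}) allows a seed of 53 bits, while Eq.~(\ref{old}) requires more than 3700 bits for the original sequence. Theorem 1 also recovers the rate of Ref.~\cite{bt}. Indeed, a uniform basis string is the sum of a public uniform string and a repeated one, and the Hadamard transforms for the public string can be absorbed in $\rho$.

The result has some limits. The bounds (\ref{up}) and (\ref{low}) differ by $\log\ln(4/\eta)$ in their dependence on loss. The generator behind Eq.~(\ref{up}) is not explicit, and the explicit one pays $\log(1/\eta)$ in place of that term. Our proof of Eq.~(\ref{up}) needs $n$ of order $k\log[1/(\eta\delta)]/(\eta\delta^2)$, with constants that we have not optimized. The term $\log(1/\delta)$ is shown to be necessary for the post-processing of Protocol B. The term $\log(1/\varepsilon)$ is needed more generally. If noiseless runs are accepted and the key is a function of $x$ and the public messages, then guessing the seed and measuring every qubit gives $\varepsilon\ge2^{-k}-2^{-\ell}$.

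The search in step (5) of Protocol A can be avoided. Alice may also send the $a$-bit syndrome of a fixed efficient code, from which Bob computes one candidate. He checks its distance from $y$ and a tag of only $\lceil\lambda\rceil$ bits. Lemma 1, applied to each syndrome value, gives $\sum_xG_x^2\le2^{t+a}$. Acceptance in the modified protocol is then a subprojector of $P_s$ that is diagonal in $x$ and $y$. So Theorem 1 holds with $t+a$ on the left of Eq.~(\ref{len}).

We turn to the question of when the seed must be replaced. In Ref.~\cite{hwang} the sequence is discarded once the key has been used. In Protocol B this is unnecessary, as in key recycling \cite{fs}.

{\it Theorem 4.} Assume Eq.~(\ref{len}), and let $\varepsilon$ be given by Eq.~(\ref{eps}). Run Protocol B up to $L$ times with the same seed, stopping at the first abort and erasing the memory of Bob's device after each session. Then the whole process is within distance $L\varepsilon$ of one in which every accepted session outputs a fresh uniform key. This holds even if Eve is given each key when it is produced.

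{\it Proof.} Call a session ideal if it follows the modified protocol in the proof of Theorem 1 and, on acceptance, both tag and key are replaced by uniform strings. That proof applies unchanged when the test operators are centered by their average over all of $z$. So a real and an ideal session differ by at most $\varepsilon$ whenever Eq.~(\ref{dom}) holds.

Suppose that, for every $s$, Eve's subnormalized state in the case of no earlier abort is bounded by one fixed density operator. This is true at the start. Alice's pairs, Eve's attack, and the measurement of $I$ do not depend on $s$, so Eq.~(\ref{dom}) holds in the next session. If that session is ideal, restricting to acceptance can only decrease Eve's state, and all she then receives is independent of $s$. So the supposition holds again. We may thus replace the sessions by ideal ones in order, at a cost of $\varepsilon$ each. $\Box$

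The erasure excludes memory attacks \cite{bck}. As for aborts, Ref.~\cite{hwang} states that the sequence may be kept after one, provided that fresh data bits are used. This is not correct for the protocol given there. Let Eve apply $\sigma_z$ to every qubit. Exactly the bits encoded in the $\sigma_x$ basis are flipped, so the public comparison reveals the basis of every column that contains a check bit. In the next session she can measure those columns without causing errors. In our scheme an abort costs one new $k$-bit seed, and spare seeds can be set aside from any accepted key.

In conclusion, the security of the QKD without PAB is governed by one list-decoding property of the rule that produces the bases. With a good code, a seed of $\log(1/\varepsilon)+\log(1/\delta)+O(1)$ bits brings the rate within $\delta$ of the Shor-Preskill rate, even with one uncharacterized device, and no code improves on this length by more than a constant. The seed can be used again until the first abort.

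\end{document}
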